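\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=27mm]{geometry}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\conv}{\operatorname{Conv}}
\newcommand{\avg}{\operatorname*{avg}}
\newcommand{\eps}{\varepsilon}
\newcommand{\stirling}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\stirlingsec}[2]{\genfrac{\{}{\}}{0pt}{}{#1}{#2}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}
\title[Face numbers of random walks]{Convex hulls of random walks: Variance of the number of faces and a law of large numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $C_n$ be the convex hull of an $n$-step random walk in $\R^d$, $d\ge2$, with exchangeable increments in general position. Kabluchko, Vysotsky and Zaporozhets showed that the expected number $\E f_k(C_n)$ of its $k$-faces is distribution-free and of order $(\log n)^{d-1}$. Under the same assumptions we prove that
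$$\Var f_k(C_n)\le C(d,\eps)(\log n)^{2d-3+\eps}$$
for every $\eps>0$, and we show that the exponent $2d-3$ is optimal for all $d$ and $k$. The face numbers therefore obey a distribution-free law of large numbers. For i.i.d.\ increments this law holds without general position. In particular, it holds for the simple random walk on $\Z^d$.

The proof sorts facets by the shortest time gap between their vertices and shows that different scales are nearly uncorrelated.
\end{abstract}
\maketitle

\section{Statement of main results}

\subsection{Introduction}
Given random vectors $\xi_1,\dots,\xi_n$ in $\R^d$, where $2\le d\le n$, put $S_0=0$, $S_i=\xi_1+\dots+\xi_i$ and $C_n=\conv(S_0,\dots,S_n)$. We study the number $f_k(C_n)$ of $k$-dimensional faces of $C_n$, $0\le k\le d-1$. Two assumptions will appear.
\begin{itemize}
\item[(Ex)] Permuting $\xi_1,\dots,\xi_n$ does not change their joint law.
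\item[(GP)] Any $d$ of the vectors $S_1,\dots,S_n$ are a.s.\ linearly independent.
\end{itemize}
The main theorem of Kabluchko, Vysotsky and Zaporozhets \cite{KVZ} says that under (Ex) and (GP) the mean of $f_k(C_n)$ equals
\begin{equation}\label{mean}
\mu_{n,k}:=\frac{2\,k!}{n!}\sum_{l\ge0}\stirling{n+1}{d-2l}\stirlingsec{d-2l}{k+1}
\sim \frac{2\,k!}{(d-1)!}\stirlingsec{d}{k+1}(\log n)^{d-1},
\end{equation}
where the brackets and braces are Stirling numbers of the first and second kind. The planar case goes back to Baxter \cite{Bax}, and the case $k=d-1$ to \cite{BNB,VZ}. The paper \cite{KVZ} closes by asking about the fluctuations of $f_k(C_n)$ and about the simple random walk, which violates (GP).

The later work known to us concerns expectations, or walks with very few steps. Kabluchko and Marynych \cite{KM} analysed \eqref{mean} in high dimensions. Bolotin and Zaporozhets \cite{BZ1,BZ2} removed general position from the formulae for expected volumes and absorption probabilities. Mysliuk \cite{Mys} found the expected number of edges for every planar i.i.d.\ walk, and proved that it is $2\log n+\mathrm{const}+o(1)$ for the simple walk on $\Z^2$. We know of no earlier law of large numbers for $f_k(C_n)$ that covers even the planar Gaussian walk. The aim of this paper is to show that \eqref{mean} describes $f_k(C_n)$ itself, and not only its mean.

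\subsection{Variance of the number of $k$-faces}
\begin{theorem}\label{main}
For all $d\ge2$ and $\eps>0$ there is a constant $C=C(d,\eps)$ such that every walk satisfying {\rm(Ex)} and {\rm(GP)} obeys
$$\Var f_k(C_n)\le C(\log n)^{2d-3+\eps},\qquad 0\le k\le d-1.$$
In particular, $f_k(C_n)/\mu_{n,k}\to1$ in $L^2$, uniformly over all such walks.
\end{theorem}

The exponent cannot be lowered.

\begin{theorem}\label{sharp}
For every $d\ge2$ there is $c>0$ such that, for all large $n$, some walk satisfying {\rm(Ex)} and {\rm(GP)} has $\Var f_k(C_n)\ge c(\log n)^{2d-3}$ for all $0\le k\le d-1$.
\end{theorem}

Thus the largest possible variance is $(\log n)^{2d-3+o(1)}$.

\subsection{Walks that are not in general position}
\begin{theorem}\label{iid}
Let $\xi_1,\xi_2,\dots$ be i.i.d., with a law that is not concentrated on a hyperplane through the origin. Then, for all $0\le k\le d-1$,
$$0\le\mu_{n,k}-\E f_k(C_n)=O\big((\log n)^{d-2}\log\log n\big),$$
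and
$$\frac{f_k(C_n)}{(\log n)^{d-1}}\longrightarrow\frac{2\,k!}{(d-1)!}\stirlingsec{d}{k+1}\quad\text{in }L^2.$$
\end{theorem}

No moment or symmetry condition is needed. The one assumption only excludes walks confined to a proper subspace.

\section{Weighted facet counts}

\subsection{Connection to face numbers}\label{conn}
Write $a=d-1$ and $t=\log n$. A \emph{system} consists of $n$ labelled vectors in $\R^D$, called \emph{steps}, and a linear map $\pi\colon\R^D\to\R^{a+1}$. We require that the sums over any $a+1$ disjoint non-empty sets of steps have linearly independent images under $\pi$. A \emph{word} is a sequence of distinct steps. Let $W$ be a uniformly random ordering of all steps, let $S_p$ be its partial sums, and put $C(W)=\conv(\pi S_0,\dots,\pi S_n)$. We often identify a point with its time $p$.

A \emph{tuple} is a set $V=\{p_0<\dots<p_a\}$ of times. The word between $p_{i-1}$ and $p_i$ is its $i$-th \emph{gap}, of length $\ell_i$ and with sum $v_i$. The \emph{height} of a time $p$ is
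$$\det\big(\pi v_1,\dots,\pi v_a,\pi(S_p-S_{p_0})\big).$$
Times of positive height are \emph{outliers}, and a tuple without outliers is a \emph{facet}. Each geometric facet of $C(W)$ is a facet in this sense either for $\pi$ or for $\pi$ followed by a fixed reflection.

A \emph{weight} is a function $\varphi(v_1,\dots,v_a)\in[0,1]$ determined by the signs ($-$, $0$ or $+$) of finitely many functions, each affine in every $v_i$ separately. The number of these functions is the \emph{complexity} of $\varphi$. We may give every step an extra coordinate equal to $1$, so weights may involve inequalities for the $\ell_i$. Let $X_\varphi=X_\varphi(W)$ be the sum of $\varphi$ over all facets.

\begin{theorem}\label{weighted}
For $a\ge0$ and $\eps>0$ we have $\Var X_\varphi\le Ct^{2a-1+\eps}$, where $C$ depends only on $a$, $D$, $\eps$ and the complexity of $\varphi$.
\end{theorem}

After a generic rotation of $\R^{a+1}$, let $\bar x\in\R^a$ denote the first $a$ coordinates of $\pi x$. Then any $a$ sums over disjoint non-empty sets have linearly independent bars.

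\begin{proof}[Proof of Theorem \ref{main}, given Theorem \ref{weighted}]
Permute the increments at random and condition on their original values. This a.s.\ gives a system, and the conditional mean is $\mu_{n,k}$ by \eqref{mean}. So it suffices to treat a system.

We use the standard half-open decomposition of a triangulation. The upper geometric facets project to a triangulation of the shadow $\bar C=\conv(\bar S_p)$, and so do the lower ones. Fix a generic $e\in\R^a$. Assign a face of a simplex to that simplex if a small move in direction $e$ from the relative interior of the face enters the simplex. Write $e=\sum_ic_i\bar S_{p_i}$ with $\sum_ic_i=0$, and let $\nu=\#\{i:c_i<0\}$. The assigned faces are those containing all vertices with $c_i<0$. Hence the number of assigned $k$-faces is $\varphi_k=\binom{d-\nu}{k+1-\nu}$. By Cramer's rule, $2^{-d}\varphi_k$ is a weight of bounded complexity.

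A $k$-face of $C(W)$ that does not project into the boundary of $\bar C$ is assigned exactly once. The others are assigned at most twice. Therefore
\begin{equation}\label{half}
\Big|f_k(C(W))-\sum_{\text{geometric facets}}\varphi_k\Big|\le f_k(\bar C),
\end{equation}
where only proper faces of $\bar C$ are counted. By induction on $d$ we have $\E f_k(\bar C)^2=O(t^{2a-2})$, the case $a=1$ being trivial. Now apply Theorem \ref{weighted} to both orientations.
\end{proof}

\subsection{Method of proof}
We sort the facets into $O(t)$ classes by the scale of their shortest gap. A class with long gaps is almost determined by a sparse sample of the path (Section \ref{secstab}). A class with a short gap correlates with such a sample only through facet counts in one dimension less, which are concentrated by induction (Section \ref{secproof}). It remains to bound the second moment of a single class. The pair estimate needed for this is proved in Section \ref{secpairs}.

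We write $\lesssim$ for inequality up to a constant that does not depend on $n$ or on the system, and we assume $n$ large. The small number $\eps$ may be multiplied by a constant from line to line. Let $\rho$ be the power of $2$ in $[t^\kappa,2t^\kappa)$, where $\kappa$ is a large constant chosen last. A quantity is \emph{negligible} if it is $O(t^{-A})$, where $A$ can be made arbitrarily large by increasing $\kappa$. Negligibility survives square roots and multiplication by fixed powers of $t$.

Besides the inequalities of Azuma and Hoeffding, the latter for sampling without replacement \cite{Hoe}, we use four known results.
\begin{itemize}
\item[(E)] Erd\H os \cite{Erd}. Let $\epsilon_i\in\{0,1\}$ be independent fair bits, and let $\nu\geq1$ of the reals $z_i$ satisfy $|z_i|\ge\lambda>0$. Then $\P[|c+\sum\epsilon_iz_i|\le M\lambda]\le C_M\nu^{-1/2}$ for all $c$.
\item[(P)] Pruss \cite{Pru}. There is an absolute constant $c_0\ge1$ such that the partial sums $T_i$ of any $2r$ exchangeable real variables satisfy $\P[\max_{i\le2r}|T_i|>\lambda]\le c_0\P[|T_r|>\lambda/c_0]$.
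\item[(K)] For disjoint uniformly random $r$-subsets $J,J'$ of an $n$-set, $|\Cov(g(J),g(J'))|\le\frac r{n-r}\Var g(J)$. This follows from the spectrum of the Kneser graph \cite{Lov}. Hence a sum of $g$ over $N$ disjoint random $r$-sets has variance at most $2N\Var g(J)$.
\item[(C)] The cutting lemma \cite{Cha}. Given $\delta>0$ and finitely many hyperplanes in $\R^a$, with multiplicities, one can cover $\R^a$ by $O(\delta^{-a})$ closed, possibly unbounded simplices, the interior of each meeting at most a proportion $\delta$ of the hyperplanes.
\end{itemize}

\subsection{Components of a tuple}
The following description is the combinatorial lemma of Barndorff-Nielsen and Baxter \cite{BNB}; see also \cite{VZ}. Regard the gaps of $V$ as cyclic words. The steps before $p_0$, followed by those after $p_a$, form a linear word called the \emph{remainder}. These $a+1$ words are the \emph{components}. Each has a \emph{base point}, the place where it meets $V$. The pair $(W,V)$ is equivalent to the components together with their base points.

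The heights within a component are pairwise distinct. Up to an additive constant, they do not depend on the base points. A point is an outlier exactly when it is higher than the base point of its component. Its distance from $V$ equals its distance from that base point, measured cyclically in a gap.

For given lengths there are $n!/(\ell_1\cdots\ell_a)$ choices of components, and each gives exactly one facet. Hence, for any function $\psi$ of the components,
\begin{equation}\label{BB}
\E\sum_{\text{facets}}\psi=\langle\psi\rangle:=\sum_{\ell_1+\dots+\ell_a\le n}\frac{\E\,\psi}{\ell_1\cdots\ell_a}.
\end{equation}
On the right, the components come from cutting a uniform ordering into words of the given lengths. Note that $\langle1\rangle\lesssim t^a$.

\begin{lemma}\label{relax}
Fix the components and positive numbers $\sigma_1,\dots,\sigma_b,s$. The number of choices of base points with either of the following properties is bounded in terms of $a$ and $b$.
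\begin{itemize}
\item[(i)] The distance of every outlier from $V$ lies in $\bigcup_i[\sigma_i,4\sigma_i]$.
\item[(ii)] All outliers lie in an interval of length at most $s$ whose distance from $V$ exceeds $s$.
\end{itemize}
\end{lemma}
\begin{proof}
Consider one component. In (i), of any two admissible base points the higher is an outlier for the lower. So their distance lies in some $[\sigma_i,4\sigma_i]$. For each $i$, a set with all pairwise distances in $[\sigma_i,4\sigma_i]$ has at most $9$ points, and Ramsey's theorem applies. In (ii), the base point is either the highest point or the highest among those at distance more than $s$ from it.
\end{proof}

\begin{lemma}\label{mom}
For every integer $b\geq1$, the number of faces of $C(W)$ has $b$-th moment $O(t^{C_b})$.
\end{lemma}
\begin{proof}
It suffices to bound $M_b$, the supremum of $\E f_0(C(W))^b$ over systems with at most $n$ steps. By \eqref{BB}, $M_1\lesssim t^a$.

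Given $V$, split the other times into maximal intervals $H$ on which the distance from $V$ lies in $[\sigma,2\sigma)$, where $\sigma$ is a power of $2$. There are $O(1)$ intervals for each $\sigma$. Let $f_0(H)$ count the vertices of the hull of the points in $H$. Then $f_0^b\lesssim t^{b-1}(1+\sum_Hf_0(H)^b)$. The event that all outliers of $V$ lie in $H$ contains the event that $V$ is a facet, and it is invariant under reordering the steps inside $H$. Thus
$$\E\big[f_0(H)^b;\ V\text{ is a facet}\big]\le M_b\,\P[\text{all outliers of $V$ lie in }H].$$
Sum over $V$ and $H$ using Lemma \ref{relax}(i). Since $f_0$ is at most $d$ times the number of geometric facets, we get $M_{b+1}\lesssim t^{a+b}M_b$.
\end{proof}

By Lemma \ref{mom} and the Cauchy--Schwarz inequality, events of negligible probability contribute negligibly to all moments of face counts. We use this without further comment.

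\section{Stability of facets}\label{secstab}
The lemmas of this section hold for all systems with at most $n$ steps, and $t$ still denotes $\log n$.

\subsection{The two highest points}
\begin{lemma}\label{toptwo}
Let $a=0$ and let $K\ge t^8$ be an integer. The two highest points are more than $K$ steps apart with probability $O(tK^{-1/8})$.
\end{lemma}
\begin{proof}
Let $P$ be the highest point and $P'$ the second highest. By time reversal it suffices to treat $P'-P>K$. Put $R=\lfloor K^{1/4}\rfloor$, and let $\theta$ be the probability that the first $R$ partial sums are positive.

Suppose that $\theta\le R^{-1/2}$. Delete the word $A$ between $P$ and $P'$. The junction is the highest point of what remains, so $W$ can be recovered from $A$ and the rest. Read backwards, $A$ has positive partial sums except for the last, which is negative. Summing over the length of $A$, we see that our probability is at most $\theta$.

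Now let $\theta>R^{-1/2}$. Call a word \emph{rising} if it has length at most $R$ and ends at its highest point. Fix $k=2^iK$. On average, $k$ consecutive steps contain at least $kR\theta/2$ rising subwords, and each step affects at most $R^2$ of them. By Azuma's inequality, with probability $1-O(ne^{-cK^{1/4}})$ every $k$ consecutive steps contain at least $kR\theta/4$ rising subwords. Let $E_k$ be the event that this holds and $k<P'-P\le2k$.

For $W\in E_k$, choose a rising subword $U$ among the $k$ steps after $P$. Write $W=W_1AUW_2$, where $W_1$ ends at $P$, and form $W_1UAW_2$. The new ordering and the length of $A$ determine $W$ and $U$, as follows. The new highest point is the end of $U$, which locates the start of $W_2$. The highest point of $W_2$ is $P'$. Finally, $P$ is the first time at which the height of $P'$ is exceeded.

The map is thus at most $k$-to-one, so $\P[E_k]\le4/(R\theta)\le4R^{-1/2}$. Summing over the $O(t)$ values of $k$ completes the proof.
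\end{proof}

Deleting one step turns a cyclic component into a linear word with the same points, and distances do not decrease. So Lemma \ref{toptwo} and Lemma \ref{chain}(iii) below hold for all components.

\subsection{Perturbing one gap}
We need a way to apply (E) to a gap. Fix the lengths of the other gaps. Build the given gap from a random $\ell$-set and $N$ further disjoint random $r$-sets, including each of the latter with probability $1/2$. Given its size, the result is a uniformly random set. Suppose an event has probability at most $\eta$ in this experiment for every $\ell$ for which there are enough steps. Summing over $\ell$ gives
\begin{equation}\label{avg}
\sum_{\Lambda\le\ell<2\Lambda}\P[\text{the event occurs for a gap of length }\ell]\le\eta\Lambda+2Nr .
\end{equation}

\begin{lemma}\label{perturb}
Let $z$ be the sum of a random $r$-set disjoint from the gaps. For each $z$, let $\varphi_z$ be a weight of bounded complexity. Then, for every $i$ and $H\ge1$,
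$$\Big\langle\mathbf 1\big\{\ell_i\ge Hr,\ \varphi_z(v_1,\dots,v_i+z,\dots,v_a)\ne\varphi_z(v_1,\dots,v_a)\big\}\Big\rangle\lesssim t^aH^{-1/6}.$$
\end{lemma}
\begin{proof}
Use the experiment above with $N=h^2$, where $h=\lfloor H^{1/3}\rfloor$, and split the $N$ sums into $h$ groups of size $h$. Add $z$ to a group and choose among these $h+1$ vectors a basis of their span with maximal volume, breaking ties at random. By exchangeability, $z$ is chosen with probability at most $D/h$. So with probability $1-O(1/h)$, in at least half of the groups $z$ is a combination of at most $D$ members with coefficients in $[-1,1]$.

Given $z$ and the other gaps, a function defining $\varphi_z$ has the form $w\cdot v_i+c$. A change of its sign forces $w\cdot z\ne0$ and $|w\cdot v_i+c|\le|w\cdot z|$. Each of the above groups contains a sum $Z$ with $|w\cdot Z|\ge|w\cdot z|/D$. By (E), the change has probability $O(h^{-1/2})$. Apply \eqref{avg} for dyadic $\Lambda\ge Hr/2$.
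\end{proof}

\subsection{Deleting points}
As in the random sampling method of Clarkson and Shor \cite{CS}, delete the points of the walk one at a time in uniformly random order. Let $W^{(m)}$ be the walk formed by the last $m+1$ surviving points. Each of its steps is a sum of original steps, whose number we call its \emph{duration}. Given the unordered collection of these steps, $W^{(m)}$ is a uniform ordering of a system.

Let $n'\le n$ be the original number of steps. With probability $1-O(n^2e^{-t^2})$, all durations in every $W^{(m)}$ are at most $t^2n'/m$. The exceptional event is too rare to matter, and we discard it.

Call a tuple of $W^{(m)}$ a \emph{defect} if one side of its hyperplane contains exactly one point, this point is more than $K$ steps of $W^{(m)}$ from the tuple, and it is the next to be deleted. In the component containing that point, the base point is the second highest, for the appropriate orientation. By Lemma \ref{toptwo} and the count leading to \eqref{BB}, summed over all $m$,
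\begin{equation}\label{defect}
\E[\text{total number of defects}]\lesssim t^{a+2}K^{-1/8},\qquad K\ge t^8.
\end{equation}

Call a word with real heights \emph{$h$-peaked} if at most $h/3$ of its $h$ highest points are more than $\rho h$ steps from its highest point.

\begin{lemma}\label{chain}
{\rm(i)} Let $a+1\le m\le n'$ and $K\ge t^8$. With probability $1-O(t^{a+2}K^{-1/8})$, every vertex of $C(W)$ is within time $K^3n'/m$ of a vertex of $C(W^{(m)})$. For $a=0$, the same holds for the two highest points of $W$ and $W^{(m)}$, one from each.

{\rm(ii)} Fix $A,\eps>0$ and split the times into at most $t^A$ intervals of equal length, the last possibly shorter. With probability $1-O(t^{-A})$, at most $t^\eps$ of them contain a vertex of $C(W)$.

{\rm(iii)} For $a=0$ and any $h\geq1$, the probability that $W$ is not $h$-peaked is negligible.
\end{lemma}
\begin{proof}
(i) A vertex that is deleted lies beyond a geometric facet of the next hull. If there are no defects, it is within time $Kt^2n'/m$ of a vertex of that hull. The expected number of deleted vertices is $O(t^{a+1})$, so it exceeds $K$ with probability $O(t^{a+1}/K)$. Following each vertex through these replacements proves (i).

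(ii) Take $K$ to be a large power of $t$. Take $m\le t^{O(1)}$ so that $K^3n'/m$ is at most the interval length, or $m=n'$ if this is impossible. By (i), the number in question is at most $3f_0(C(W^{(m)}))$. By Lemma \ref{mom}, the $b$-th moment of this variable is $O((\log t)^{C_b})$. Apply Markov's inequality with $b$ large.

(iii) We may assume $n'>\rho h$. Take $m=\lceil n'/2h\rceil$. Given $W$, each of its $h$ highest points is the highest point of $W^{(m)}$ with probability at least $1/(8h)$. If $W$ is not $h$-peaked, then (i) with $K=\lfloor\rho^{1/4}\rfloor$ fails with conditional probability at least $1/24$.
\end{proof}

\begin{proposition}\label{coarse}
Let $a\geq1$ and $n'=n$. Let $\varphi$ be a weight of bounded complexity that vanishes unless all gaps have total duration at least $L$. If $\rho n/L\le m\le n$, then $\E|X_\varphi(W)-X_\varphi(W^{(m)})|$ is negligible.
\end{proposition}
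\begin{proof}
Put $\Delta=X_\varphi(W)-X_\varphi(W^{(m)})$. We show that $\E\Delta\ge0$ and that $\E\Delta^+$ is negligible.

Apply \eqref{BB} to $W^{(m)}$. Groups of $k_1,\dots,k_a$ sampled steps have durations $\ell_1,\dots,\ell_a$ with probability
$$\prod_i\binom{\ell_i-1}{k_i-1}\cdot\binom{n+1-\sum\ell_i}{m+1-\sum k_i}\Big/\binom{n+1}{m+1},$$
and they then consist of uniformly random disjoint sets of original steps. We have $\frac1k\binom{\ell-1}{k-1}=\frac1\ell\binom\ell k$. So, by Vandermonde's identity, the total coefficient of $(\ell_1,\dots,\ell_a)$ is at most $1/(\ell_1\cdots\ell_a)$. Hence $\E\Delta\ge0$.

Next let $K=\lfloor\rho^{1/10}\rfloor$, and consider the deletion of a point $p$ on the way to $W^{(m)}$. Facets avoiding $p$ survive with their weights. Let $F=R\cup\{p\}$ be a facet with $\varphi(F)>0$. Its gaps have at least $\rho/t^2$ current steps. Rotate its hyperplane about $R$ until it meets a surviving point $\tilde p$. Then $p$ is the only point beyond $\tilde F=R\cup\{\tilde p\}$.

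Each defect arises in this way from at most $d$ facets, so by \eqref{defect} we may assume that $\tilde F$ is not a defect. Then $p$ is within $K$ steps of $\tilde F$, hence of $\tilde p$. Thus $\tilde p$ takes the place of $p$ in the time order, $\tilde F$ is a new facet with the same orientation, and $F\mapsto\tilde F$ is injective.

It remains to count the cases with $\varphi(\tilde F)\ne\varphi(F)$. Let $A$ be the word between $p$ and $\tilde p$, of length $r\le K$. Remove $A$ from the gaps, and let $\ell_i$, $v_i$ be the resulting lengths and sums. The gap sums of $F$, and those of $\tilde F$, are the $v_i$ with the sum of $A$ added to at most one of them.

Fix these sets of steps and one of the $O(1)$ placements of $A$. This fixes the heights for $\tilde F$. In each shortened gap all interior points are lower than both endpoints, and at most one rotation of a cyclic word has this property. In the shortened remainder the junction is the highest point. So the count behind \eqref{BB} is an upper bound, with $A$ an additional random $r$-set. By Lemma \ref{perturb}, the expected number of cases is $O(Kt^a(Kt^2/\rho)^{1/6})$ times the probability that $p$ is the next point deleted. These probabilities sum to $O(t)$ over all stages, so the total is negligible.
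\end{proof}

\section{Pairs of facets}\label{secpairs}

\subsection{Good facets}
Let $a\ge1$. The \emph{scale} of a gap of length $\ell$ is the power of two $\Lambda$ with $\Lambda\le\ell<2\Lambda$. Shift the dyadic grid by an independent integer $\vartheta$, uniform modulo a very large power of $2$. Given symmetric compact convex sets $B_\Lambda\subset\R^a$, call a facet with gap scales $\Lambda_i$ \emph{good} if the following hold.
\begin{itemize}
\item[(G1)] For each $i$, the bars of the vertices of the convex hull of the path in the $i$-th gap can be covered by $t^\eps$ translates of $B_{\Lambda_i}$.
\item[(G2)] $\det(\bar v_1+b_1,\dots,\bar v_a+b_a)\ne0$ whenever $b_i\in4B_{\Lambda_i}$ for all $i$.
\item[(G3)] No gap of length $\ell$ contains a time in $\vartheta+2^j\Z$ with $2^j>\rho\ell$.
\end{itemize}

\begin{lemma}\label{good}
There are sets $B_\Lambda$, depending only on the system, for which the expected number of facets that are not good is negligible.
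\end{lemma}
\begin{proof}
For each facet, (G3) fails with probability $O(1/\rho)$. For (G1) and (G2) we use \eqref{BB}.

\emph{Construction.} Put $B_\Lambda=\{0\}$ if $\Lambda<\rho^5$. Otherwise let $r=\Lambda/\rho$ and $\delta=1/(2c_0d)$, and define
$$Q=\{w\in\R^a:\P[|w\cdot\bar S_r|>1]\le\delta\}.$$
This set is closed, symmetric and a neighbourhood of $0$. It is bounded, because general position gives $\P[w\cdot\bar S_r\ne0]\ge1/d$ for $w\ne0$. Choose $w_1,\dots,w_a\in Q$ with maximal $|\det(w_1,\dots,w_a)|$, and put
$$B=B_\Lambda=\{x:|w_i\cdot x|\le2c_0^2\text{ for all }i\},\qquad \|w\|=\max_{x\in B}w\cdot x.$$
Every $w\in Q$ is a combination of the $w_i$ with coefficients in $[-1,1]$. Hence $\|w\|\le2ac_0^2$ on $Q$.

We claim that for $r'$ dividing $r$,
\begin{equation}\label{exit}
\P[\bar S_p\notin B\text{ for some }p\le r']\lesssim r'/r.
\end{equation}
Cut the first $r$ steps into words of length $r'$, and let $\nu$ count those whose sum $Z$ has $|w_i\cdot\bar Z|>2c_0$. By (P), $\P[\nu\ge1]\le c_0\delta\le1/2$. By (K), $\P[\nu=0]\le2/\E\nu$. So $\E\nu\le4$, that is, $\P[|w_i\cdot\bar S_{r'}|>2c_0]\le4r'/r$. Another application of (P) gives \eqref{exit}.

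\emph{Condition} (G1). Take a uniformly random word of scale $\Lambda$. Split its times into blocks of $r'=\Lambda/\rho^5$ consecutive times, or into single times if $\Lambda<\rho^5$. We first show that, up to negligible probability, each block is covered by two translates of $B$. Only $\Lambda\ge\rho^5$ needs proof.

Let $\tau_0=0$, and let $\tau_{i+1}$ be the first $p>\tau_i$ with $\bar S_p-\bar S_{\tau_i}\notin B$ or $p=\tau_i+r/\rho^2$. By exchangeability, \eqref{exit} holds after each of the stopping times $\tau_i$, $i<2\rho^2$. So with probability $1-O(\rho^{-2})$, more than half of these $2\rho^2$ increments equal $r/\rho^2$, and all of them exceed $r'$. Then the intervals $[\tau_i,\tau_{i+1})$ cover $[0,r]$, and each block in $[0,r]$ meets at most two of them. A union bound over $O(\rho)$ stretches of length $r$ gives the claim.

A gap of a facet is a rotation of our word. A vertex of its hull lies in the block where the word is cut, or is a vertex of the hull of the union of all earlier blocks, or of all later blocks. There are $O(\rho^5)$ such unions. Lemma \ref{chain}(ii), applied to each with $A$ large and $\eps/2$ in place of $\eps$, proves (G1).

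\emph{Condition} (G2). Let $\Lambda\ge\rho^5$. Apply (C), with proportion $\delta/4$, to the hyperplanes $\{w:w\cdot z=\pm1\}$, where $z$ runs over the values of $\bar S_r$ with multiplicity. For each simplex, consider the set of $z$ such that $|w\cdot z|\ge1$ on the whole simplex. If the simplex is not contained in $Q$, this set has probability at least $\delta/2$. We obtain $O(1)$ sets of probability at least $\delta/2$ such that every $w\notin Q$ satisfies $|w\cdot z|\ge1$ on one of them.

Build the $i$-th gap by the experiment of \eqref{avg}, with $N=\lfloor\sqrt\rho\rfloor$. By (K), with probability $1-O(1/N)$ each of our sets contains the bars of at least $\delta N/4$ of the $N$ sums. Let $w\ne0$ be any function of the other gaps. Rescaled so that $\|w\|=3ac_0^2$, it lies outside $Q$. Hence (E) and \eqref{avg} show that, except on a set of negligible $\langle\cdot\rangle$-measure,
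\begin{equation}\label{anti}
|w\cdot\bar v_i|>2^{a+2}\|w\|.
\end{equation}

Let $I=\{i:\Lambda_i\ge\rho^5\}$. For $A\subset I$, let $\Delta_A$ be the maximum of $|\det|$ when the $i$-th column ranges over $4B_{\Lambda_i}$ for $i\in A$ and equals $\bar v_i$ otherwise. General position gives $\Delta_I>0$. For $i\in I\setminus A$, fix the columns in $A$ at maximizers for $\Delta_{A\cup\{i\}}$. The determinant becomes a linear functional $w$ of the $i$-th column, and $w$ depends only on the other gaps. Moreover $4\|w\|=\Delta_{A\cup\{i\}}$ and $\Delta_A\ge|w\cdot\bar v_i|$. By \eqref{anti} and downward induction, $\Delta_\varnothing>2^a\Delta_A$ for all $A\ne\varnothing$. Expanding the determinant multilinearly gives (G2).
\end{proof}

\subsection{Counting pairs}
For a set $\mathcal L$ of length vectors, write $|\mathcal L|=\sum_{\ell\in\mathcal L}1/(\ell_1\cdots\ell_a)$.

\begin{proposition}\label{pairs}
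Let $j\ge0$ and $b\in\{1,2\}$. Consider pairs of facets $(F,F')$ such that the gap lengths of $F$ form a vector in $\mathcal L$, the facet $F'$ is good, all gaps of $F'$ have length at least $\rho^j$, and at least $b$ of them are shorter than $\rho^{j+2}$. The expected number of such pairs is $O(|\mathcal L|\,t^{a+1-b+\eps})$. The expected number for which, in addition, $F$ and $F'$ are within time $\rho^{j+4}$ of each other is $O(|\mathcal L|\,t^{a-b+\eps})$.
\end{proposition}
\begin{proof}
\emph{Step 1: types.} Fix $\vartheta$ and a tuple $V$, a candidate for $F$. Partition the times into half-open intervals of the shifted dyadic grid as follows. Take the maximal intervals $H$ with $\rho^j\le|H|\le\operatorname{dist}(H,V)$, and cover the rest by intervals of length $\rho^j$. Call all these intervals \emph{hosts}. There are $O(1)$ hosts of each length.

A gap of $F'$ is \emph{free} if both endpoints lie in one host $H$. Such a host is longer than $\rho^j$, so all its times are at distance between $|H|$ and $4|H|$ from $V$. The \emph{type} of $F'$ records the host of each vertex, the lengths of the free gaps, and the scales of the other gaps. Suppose a non-free gap of length $\ell$ joins hosts $H$ and $H'$. By (G3), $|H|,|H'|\le\rho\ell$. Also $\operatorname{dist}(H,H')\le\ell\le\operatorname{dist}(H,H')+|H|+|H'|$. So the hosts leave $O(\log\rho)$ choices for its scale.

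\emph{Step 2: a fixed type.} Fix a type. Condition on everything except the order of the steps inside the hosts that contain free gaps. We claim that the conditional expected number of good facets of this type is
\begin{equation}\label{type}
O\Big(t^{\eps}\prod_{i\text{ free}}\frac1{\ell_i}\Big).
\end{equation}
Map $(W,F')$ to the free gaps, viewed as cyclic words, together with the \emph{reduced word} obtained by deleting them from $W$. The number of possible images is at most the number of orderings divided by $\prod_{i\text{ free}}\ell_i$. So it suffices to show that each image has $O(t^\eps)$ good preimages.

A preimage is determined by the positions of its vertices in the reduced word. These positions form the contact set of a supporting hyperplane of the reduced path, parallel to the sums of the free gaps. In particular they are vertices of its hull. For non-free $i$, the $i$-th gaps of all preimages contain a common time, namely the last time of their left host. Hence two of them cover all the others. By (G1), the bars of all their endpoints lie in $2t^\eps$ translates of $B_{\Lambda_i}$.

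If there are more than $(2t^\eps)^{2a}$ preimages, then two of them, $F'$ and $F''$, have corresponding endpoints of the $i$-th gap whose bars differ by an element of $2B_{\Lambda_i}$, for every non-free $i$. We now use the familiar uniqueness argument for common tangents to well-separated sets. By (G2), the two determinants $\det(\bar v_1,\dots,\bar v_a)$ have the same sign. So the two height functions can be normalized to have the same coefficient of the last coordinate. Their difference $\alpha$ is then an affine function on $\R^a$.

The function $\alpha$ is $\ge0$ at the vertices of $F'$ and $\le0$ at those of $F''$. It therefore has a zero on each segment joining corresponding vertices. Its linear part vanishes on the differences of consecutive zeros, which lie in $\bar v_i+4B_{\Lambda_i}$, and on $\bar v_i$ for free $i$. By (G2) these $a$ vectors form a basis. So $\alpha=0$ and $F'=F''$, a contradiction. This proves \eqref{type}.

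\emph{Step 3: summation.} Replace the event that $V$ is a facet by the larger event that all its outliers lie in the hosts containing free gaps. This event is determined by the data conditioned on in Step 2. For fixed host lengths, Lemma \ref{relax}(i) shows that its probabilities sum over $V$ to $O(|\mathcal L|)$.

It remains to sum \eqref{type} over the lengths of the distinct hosts and of the free gaps. These are exactly $a+1$ parameters. Each contributes a factor $O(t)$, or only $O(\log\rho)$ if it lies between $\rho^j$ and $\rho^{j+4}$. In the latter case we call it restricted.

Consider $b$ gaps shorter than $\rho^{j+2}$. Each free one is restricted. If $q\ge1$ of them are non-free, then by (G3) at least $q+1$ hosts are restricted. So at least $b$ parameters are restricted, and at least $b+1$ if $q\ge1$. If $F'$ is within $\rho^{j+4}$ of $V$, then one host is restricted even when $q=0$. Both bounds follow.
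\end{proof}

\section{Proof of Theorem \ref{weighted}}\label{secproof}
For $a=0$ there is exactly one facet and $X_\varphi$ is constant. Let $a\ge1$, and assume the theorem for $a-1$.

For $j\ge0$ with $\rho^{j+2}\le n$, a facet has \emph{class} $j$ if one gap, the \emph{short gap}, has length in $[\rho^j,\rho^{j+1})$ and all others have length at least $\rho^{j+2}$. Let $\varphi_j$ be $\varphi$ times the indicator of class $j$, and put $X_j=X_{\varphi_j}$. By \eqref{BB}, $\E X_j\lesssim t^{a-1}\log\rho$.

The length vectors belonging to no class form a set with $|\mathcal L|\lesssim t^{a-1}\log\rho$. If such a facet has its shortest gap in $[\rho^j,\rho^{j+1})$, then either a second gap is shorter than $\rho^{j+2}$, or $\rho^{j+2}>n$. Apply Proposition \ref{pairs} with $b=2$ for $O(t)$ values of $j$, and with $b=1$ for two values of $j$. Together with Lemma \ref{good}, this shows that the number of these facets has second moment $O(t^{2a-1+\eps})$. It therefore suffices to prove
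\begin{equation}\label{goal}
\Var\sum_jX_j\lesssim t^{2a-1+\eps}.
\end{equation}

\subsection{Moving the short gap}
Fix $j$ and put $s=2\rho^{j+2}$. Let $g$ be a function from orderings to $[0,1]$, and let $F$ be a facet of class $j$. Consider all orderings obtained from $W$ by rearranging the steps in one interval of length at most $s$ that contains the short gap of $F$. Let $g^+(W,F)$ and $g^-(W,F)$ be the maximum and minimum of $g$ over these orderings.

\begin{proposition}\label{move}
There is a function $Y_j(W)\ge0$ with $\E Y_j=\E X_j$ and $\Var Y_j\lesssim t^{2a-3+\eps}$ such that, up to negligible errors uniform in $g$,
$$\E\sum_F\varphi_j(F)g^-(W,F)\le\E[Y_jg]\le\E\sum_F\varphi_j(F)g^+(W,F).$$
\end{proposition}
\begin{proof}
Fix the index $i$ and the length $\ell$ of the short gap, and let $\phi$ be the corresponding part of $\varphi_j$. Cut $W$ into consecutive words $A_q$ of length $\ell$, $q\le n/\ell$, with sums $z_q$.

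Delete $A_q$ and project along $\pi z_q$. This gives a system of one dimension less, whose heights are those obtained by inserting $z_q$ as the $i$-th gap sum. Inserting $z_q$ into $\phi$ in the same way gives a weight for this system. Let $P_q$ be its weighted facet count, and define
$$Y_j=\sum_{i,\ell}\frac1\ell\avg_qP_q .$$
By \eqref{BB}, $\E Y_j=\E X_j$. Given the set of steps in $A_q$, the variance of $P_q$ is $O(t^{2a-3+\eps})$ by induction. By (K), the average over $q$ of the conditional means has variance $O(t^{2a}/\rho)$. Since $\sum1/\ell\lesssim\log\rho$, the bound on $\Var Y_j$ follows.

The first inequality follows from the second applied to $1-g$. We prove the second in three steps.

\emph{Step 1.} Let $R$ be a ridge of $C(W)$, that is, a face with $a$ vertices. For $z\in\R^D$, insert $z$ in position $i$ among the $a-1$ gap sums of $R$. Let $\psi_R(z)$ be the resulting value of $\phi$ if no point has positive height above $R$, and $0$ otherwise. Projected along $R$, the walk spans a planar wedge, so this condition on $z$ amounts to two linear inequalities. Thus $\psi_R$ is determined by the signs of $O(1)$ affine functions of $z$.

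Averaged over $q$, the probability that the closed time interval of $A_q$ contains a vertex of $C(W)$ is $O(t^a/\rho)$. If it contains none, then deleting $A_q$ does not change the projected hull, and each facet counted by $P_q$ is a ridge of $C(W)$. The gap sums agree, except that $z_q$ may be added to one of them. By Lemma \ref{perturb} with $r=\ell$,
$$\avg_qP_q\le\sum_R\avg_q\psi_R(z_q)+\text{an error of negligible mean}.$$

\emph{Step 2.} Group the $A_q$ into consecutive blocks $\beta$ of $\rho$ words, adding all leftover steps to the last block. Each block has at most $s$ steps. Write $|\beta|$ for its number of words.

Condition on the unordered collection of the $A_q$. Their order is then uniform. As in the argument of Vapnik and Chervonenkis, the signs of $O(1)$ affine functions cut out only $n^{O(1)}$ subsets of the points $z_q$. By Hoeffding's inequality and a union bound, with probability at least $1-1/n$ we have
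$$\Big|\avg_{q\in\beta}\psi_R(z_q)-\avg_q\psi_R(z_q)\Big|\lesssim\sqrt{t/\rho}\qquad\text{for all $R$ and $\beta$}.$$
So we may replace the average in Step 1 by the average over $\beta(R)$, the block containing the $i$-th vertex of $R$. We may also omit the at most $a$ values of $q$ for which $A_q$ has a vertex of $R$ in its interior.

\emph{Step 3.} Take $(W,R,q)$ with $q\in\beta(R)$ not omitted and $\psi_R(z_q)>0$. Cut out $A_q$, rotate it to start at its highest point, and insert it at the $i$-th vertex of $R$. Since $z_q$ has height zero, we get an ordering $W^*$ with a facet $F$ whose $i$-th gap is the rotated $A_q$.

The orderings $W^*$ and $W$ differ only inside $\beta(R)$, so $g(W)\le g^+(W^*,F)$. The pair $(W^*,F)$ determines the block $\beta$. It therefore arises from at most $\ell|\beta|$ triples, one for each rotation and each $q$. This cancels the coefficient $1/(\ell|\beta|)$ of each triple. Finally, $\psi_R(z_q)$ equals $\phi(F)$, evaluated after adding the $i$-th gap sum to at most one other. By \eqref{BB} and Lemma \ref{perturb}, this modification has negligible total effect. Summing over $i$ and $\ell$ completes the proof.
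\end{proof}

From now on, $M$ is a power of $t$, fixed before $\kappa$. By Lemma \ref{mom}, we can take it so large that truncating facet counts at $M$ causes errors $O(t^{-2})$ in the second moments and covariances below.

\subsection{The second moment of one class}
\begin{proposition}\label{second}
We have $\E X_j^2\lesssim t^{2a-2+\eps}$.
\end{proposition}
\begin{proof}
We may assume $\varphi=1$. Pairs of class $j$ within time $\rho^{j+4}$ of each other contribute $O(t^{2a-2+\eps})$, by Lemma \ref{good} and Proposition \ref{pairs} with $b=1$. Call the other pairs far.

Put $h=10s$. Call an ordering \emph{regular} if every tuple with property (ii) of Lemma \ref{relax}, in particular every facet, has only $h$-peaked components. By Lemmas \ref{relax} and \ref{chain}(iii), $W$ is irregular with negligible probability.

Let $(F,F')$ be a far pair in $W$. Let $W'$ be obtained by rearranging an interval $\beta$ of length at most $s$ that contains the short gap of $F$. We claim that if $W$ and $W'$ are regular, then $F'$ is a facet of $W'$.

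The interval $\beta$ is more than $2\rho h$ from $F'$, and it contains all outliers of $F'$ in $W'$. Suppose there is one. The component containing $\beta$ has its highest point at the base point in $W$, and in $\beta$ in $W'$. At most $s$ heights have changed, so the two sets of $h$ highest points share at least $0.9h$ times. Both versions of the component are $h$-peaked. Hence some shared time is within $\rho h$ of both highest points, which is impossible. This proves the claim.

Let $g=\min(X_j,M)/M$ on regular orderings and $g=1$ on the others. If $W$ is regular and $X_j\le M$, the claim shows that $F$ has at most $Mg^-(W,F)$ far partners. By Proposition \ref{move}, the far pairs contribute at most
$$M\,\E[Y_jg]+O(1)\le\E[Y_jX_j]+O(1)\lesssim t^{a-1+\eps}(\E X_j^2)^{1/2}+1 .$$
Solving the resulting inequality for $\E X_j^2$ proves the proposition.
\end{proof}

\subsection{Completion of the proof}
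Let $T_j=\sum_{i\ge j}X_i$. Fix $j$ such that the sum $T_{j+4}$ is not empty, and put
$$m=\lceil n/\rho^{j+3}\rceil,\qquad G(W)=\E\big[\min(T_{j+4}(W^{(m)}),M)\,\big|\,W\big].$$
Apply Proposition \ref{coarse} to each $X_i$ with $i\ge j+4$. It shows that $G$ differs negligibly from $\min(T_{j+4},M)$ in $L^1$, and hence in $L^2$.

A given interval of length $2s$ contains a sampled time with probability $O(1/\rho)$, and rearranging steps between unsampled times or inside an interval without sampled times does not change $W^{(m)}$. So $g=G/M$ satisfies $g^+-g^-\lesssim1/\rho$. By Proposition \ref{move}, $\Cov(X_j,G)-\Cov(Y_j,G)$ is negligible. Therefore
$$|\Cov(X_j,T_{j+4})|\le|\Cov(Y_j,T_{j+4})|+O(t^{-1})\lesssim t^{a-3/2+\eps}\sigma+t^{-1},$$
where $\sigma^2=\max_j\Var T_j$. There are $O(t)$ classes, so Proposition \ref{second} gives
$$\sigma^2\le7\sum_j\E X_j^2+2\sum_j|\Cov(X_j,T_{j+4})|\lesssim t^{2a-1+\eps}+t^{a-1/2+\eps}\sigma .$$
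This implies \eqref{goal}. Theorems \ref{weighted} and \ref{main} are proved.\qed

\section{Proofs of Theorems \ref{sharp} and \ref{iid}}

\begin{proof}[Proof of Theorem \ref{sharp}]
Order the vectors $x_m=\eta_m(1,m,\dots,m^{d-1})$, $1\le m\le n$, uniformly at random. Here each $\eta_m>0$ is sufficiently small in terms of the previous ones. For $e\le d$, the determinant of the first $e$ coordinates of $e$ disjoint sums then has the sign of the Vandermonde determinant of their smallest indices. In particular (Ex) and (GP) hold.

For $m\ge d$, let $C_m^e$ be the hull of the walk formed by $x_1,\dots,x_m$ in their relative order, projected to the first $e$ coordinates. By the sign rule, the projection of $C^e_m$ along $x_{m+1}$ has the same labelled face lattice as $C_m^{e-1}$.

The step $x_{m+1}$ is inserted at a uniformly random one of the $m+1$ points, say $p$. It splits $p$ into two nearby points. Consider a face containing $p$. If $x_{m+1}^\perp$ crosses the relative interior of its normal cone, the face is replaced by two copies and a face of one dimension more. Otherwise it is replaced by one copy. Hence
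$$f_i(C^e_{m+1})=f_i(C^e_m)+g_i+g_{i-1},$$
where $g_i$ is the number of proper $i$-faces of $C_m^{e-1}$ containing $p$. Given the past, $g_i$ has mean $(i+1)f_i(C_m^{e-1})/(m+1)$.

Iterating, we see that the conditional mean of $f_k(C^d_n)$, given the order of $x_1,\dots,x_m$, is a combination of the numbers $f_i(C_m^e)$ with non-negative deterministic coefficients. For $m\le\sqrt n$, the coefficients of $f_0(C^2_m)$ and $f_1(C^2_m)$ add up to at least
$$\sum_{m<m_1<\dots<m_{d-2}\le n}\frac1{m_1\cdots m_{d-2}}\gtrsim t^{d-2}.$$
If $p$ is not a vertex of $C_m^d$, no face number changes. If $p$ is one of the two vertices of $C_m^1$, no face number decreases, and both face numbers of $C^2_m$ increase by $1$. So, for $n^{1/4}\le m<\sqrt n$, the next martingale increment has variance at least a constant times
$$\frac{t^{2d-4}}{m+1}\Big(1-\frac{\mu_{m,0}}{m+1}\Big).$$
Summing over these $m$ gives $\Var f_k(C_n)\gtrsim t^{2d-3}$.
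\end{proof}

\begin{proof}[Proof of Theorem \ref{iid}]
Replace $\xi_i$ by $\xi_i+\eta\zeta_i$, with independent standard Gaussian $\zeta_i$, and let $\eta\downarrow0$. The perturbed walks satisfy (Ex) and (GP). Face numbers are lower semicontinuous \cite[Section 5.3]{Gru}. So Fatou's lemma and Theorem \ref{main} give
\begin{equation}\label{upper}
\E f_k(C_n)\le\mu_{n,k},\qquad\E\big[((f_k(C_n)-\mu_{n,k})^+)^2\big]\lesssim t^{2a-1+\eps}.
\end{equation}
It now suffices to prove $\E f_k(C_n)\ge\mu_{n,k}-O(t^{a-1}\log t)$. Indeed, this and \eqref{upper} give $\E(\mu_{n,k}-f_k(C_n))^+=o(t^a)$. As that variable is at most $\mu_{n,k}$, convergence in $L^2$ follows.

We first note that
\begin{equation}\label{sub}
\P[w\cdot S_\ell=0]\lesssim\ell^{-1/2}\quad\text{uniformly in }w\ne0.
\end{equation}
If $w\cdot\xi_1$ is a.s.\ constant, the constant is non-zero and the probability vanishes. Otherwise $w$ does not annihilate the span of the support of $\xi_1-\xi_2$. With a fixed positive probability, $d$ independent copies of $\xi_1-\xi_2$ span that space. So $\P[w\cdot\xi_1\ne w\cdot\xi_2]$ is bounded below, and the usual symmetrization with (E) gives \eqref{sub}. Similarly, $\dim C_n=d$ except with exponentially small probability.

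For each realization, the face lattice of the perturbed hull is the same for all small $\eta$, and \eqref{BB} applies to these limiting facets. Call one \emph{clean} if its unperturbed gap sums are linearly independent and its unperturbed hyperplane meets the walk in no point of $\R^d$ other than its $d$ vertices. When $\dim C_n=d$, a clean facet converges to a simplicial facet of $C_n$. Distinct clean facets have distinct limits, since otherwise their projections to $\R^a$ would overlap for small $\eta$.

Choose the rotation and the vector $e$ of Section \ref{conn} at random. The assignment used for \eqref{half} gives
$$f_k(C_n)\ge\sum_{\text{clean}}\varphi_k-f_k(\bar C),$$
because a face assigned twice projects onto a face of the shadow. Semicontinuity also gives $\E f_k(\bar C)\lesssim t^{a-1}$. In view of \eqref{half}, it remains to show that the expected number of facets that are not clean is $O(t^{a-1}\log t)$.

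Facets with a gap shorter than $t^8$ contribute $O(t^{a-1}\log t)$, so assume that all $\ell_i\ge t^8$. By \eqref{sub}, the gap sums are dependent with probability $O(t^{-4})$. Otherwise let $u$ be the unperturbed height functional. The facet is clean if, in each of the $a+1$ uniformly ordered words in \eqref{BB}, all maximizers of $u$ are the same point of $\R^d$.

Suppose this fails in some word. Let $A$ be the subword from the first maximizer to the first later maximizer at a different point; compare \cite{Mys}. Its sum $z$ satisfies $z\ne0$ and $u(z)=0$. After $A$ is deleted, the junction is the first maximizer of the rest. Moreover, at most one rotation of a cyclic word can play the role of $A$. So the failure probability is at most
$$\sum_r\frac1r\,\P[z\ne0,\ u(z)=0],$$
where $z$ is the sum of a random $r$-subset of the word.

If the word is the $i$-th gap, the terms with $r>\ell_i-t^4$ contribute $O(t^{-4})$. In every other term, remove the subset from the gap containing it, if any. This leaves $a$ independent sums, each of at least $t^4$ steps, which together with $z\ne0$ must be linearly dependent. By \eqref{sub}, this has probability $O(t^{-2})$. The failure probability is thus $O(1/t)$, and the proof is complete.
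\end{proof}

\section{Further remarks and conjectures}
Theorems \ref{main} and \ref{sharp} determine the exponent of the largest variance, but leave a factor $(\log n)^{o(1)}$ open. We conjecture that Theorem \ref{main} holds with $\eps=0$. Our argument loses this factor in (G1) and in the widths of the classes.

We have not identified the limit distribution of $f_k(C_n)$ asked for in \cite{KVZ}. Nor do we claim that the variance has order $(\log n)^{2d-3}$ for every walk. For centred Gaussian increments and $d\ge3$ we expect it to be smaller.

\begin{thebibliography}{99}
\bibitem{BNB} O. Barndorff-Nielsen and G. Baxter, Combinatorial lemmas in higher dimensions, \emph{Trans. Amer. Math. Soc.} 108 (1963), 313--325.
\bibitem{Bax} G. Baxter, A combinatorial lemma for complex numbers, \emph{Ann. Math. Statist.} 32 (1961), 901--904.
\bibitem{BZ1} A. Bolotin and D. Zaporozhets, Expected mixed volumes of convex hulls of random walks and L\'evy processes, arXiv:2610.10228.
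\bibitem{BZ2} A. Bolotin and D. Zaporozhets, Absorption probabilities of random walks without symmetry or general position, arXiv:2610.33216.
\bibitem{Cha} B. Chazelle, Cutting hyperplanes for divide-and-conquer, \emph{Discrete Comput. Geom.} 9 (1993), 145--158.
\bibitem{CS} K. L. Clarkson and P. W. Shor, Applications of random sampling in computational geometry, II, \emph{Discrete Comput. Geom.} 4 (1989), 387--421.
\bibitem{Erd} P. Erd\H os, On a lemma of Littlewood and Offord, \emph{Bull. Amer. Math. Soc.} 51 (1945), 898--902.
\bibitem{Gru} B. Gr\"unbaum, \emph{Convex Polytopes}, 2nd ed., Springer, 2003.
\bibitem{Hoe} W. Hoeffding, Probability inequalities for sums of bounded random variables, \emph{J. Amer. Statist. Assoc.} 58 (1963), 13--30.
\bibitem{KM} Z. Kabluchko and A. Marynych, Lah distribution: Stirling numbers, records on compositions, and convex hulls of high-dimensional random walks, arXiv:2105.11365.
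\bibitem{KVZ} Z. Kabluchko, V. Vysotsky and D. Zaporozhets, Convex hulls of random walks: Expected number of faces and face probabilities, \emph{Adv. Math.} 320 (2017), 595--629.
\bibitem{Lov} L. Lov\'asz, On the Shannon capacity of a graph, \emph{IEEE Trans. Inform. Theory} 25 (1979), 1--7.
\bibitem{Mys} A. O. Mysliuk, On the number of edges of the convex hull of a planar random walk without the general position assumption, arXiv:2612.14143.
\bibitem{Pru} A. R. Pruss, A maximal inequality for partial sums of finite exchangeable sequences of random variables, \emph{Proc. Amer. Math. Soc.} 126 (1998), 1811--1819.
\bibitem{VZ} V. Vysotsky and D. Zaporozhets, Convex hulls of multidimensional random walks, \emph{Trans. Amer. Math. Soc.} 370 (2018), 7985--8012.
\end{thebibliography}
\end{document}
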